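\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\te}{\vartheta}
\newcommand{\tte}{\widetilde\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}_n^\Lambda}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Navier--Stokes--Fourier system with viscosity\\ vanishing at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
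\maketitle

\begin{abstract}
We study an incompressible, heat-conducting Newtonian fluid with viscous heating, whose viscosity $\mu(\te)$ tends to zero as the temperature $\te$ tends to infinity. The heat produced by friction can then make the momentum equation degenerate, and the energy estimate gives no Sobolev bound on the velocity.

We prove that global weak solutions exist for arbitrary finite-energy data. In two dimensions this holds for the exponential law $\mu(\te)=\mu_0e^{-\alpha\te}$ of Reynolds and Nahme, and for every bounded law above it. In three dimensions it holds whenever $\te^2\mu(\te)\to\infty$. The solutions have the weak-strong uniqueness property.

For the exponential law, the a priori bounds allow kinetic energy to concentrate at hot spots. We show that this can only happen where heat is produced at a definite rate on many parabolic scales. We then prove a concentration-cancellation theorem, by which such concentrations leave no trace in the momentum equation.
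\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35Q35, 35K65, 35D30, 76D03, 80A19.

\section{Introduction}

This paper is concerned with the system
\begin{align}
&u_t+\dive(u\otimes u)-\dive(\mu(\te)Du)+\nabla p=f,\qquad \dive u=0
&&\text{in }\Omega\times(0,T),\label{mom}\\
&\te_t+u\cdot\nabla\te-\dive(\kappa(\te)\nabla\te)=\mu(\te)|Du|^2
&&\text{in }\Omega\times(0,T),\label{heat}
\end{align}
for a liquid filling a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The unknowns are the velocity $u$, the pressure $p$ and the absolute temperature $\te$. The symbol $Du$ stands for the symmetric part of $\nabla u$, and $f$ is a body force. We prescribe
\begin{equation}\label{bc}
u=0,\quad \partial_{\mathbf n}\te=0\quad\text{on }\partial\Omega\times(0,T),\qquad
u(0)=u_0,\quad\te(0)=\te_0\quad\text{in }\Omega .
\end{equation}

\subsection{The model}

Equations \eqref{mom} and \eqref{heat} express the balances of momentum and of internal energy, with density and heat capacity equal to one. Smooth solutions satisfy the balance of total energy
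\begin{equation}\label{formal-en}
\frac{d}{dt}\int_\Omega\Big(\frac12|u|^2+\te\Big)=\int_\Omega f\cdot u
\end{equation}
and the balance of entropy
\begin{equation}\label{formal-ent}
(\partial_t+u\cdot\nabla)\log\te-\dive(\kappa(\te)\nabla\log\te)
=\frac{\mu(\te)}{\te}|Du|^2+\kappa(\te)|\nabla\log\te|^2 .
\end{equation}

Liquids become less viscous when heated. Two common ways of modeling this are
\begin{itemize}
\item[-] the \emph{exponential law} $\mu(\te)=\mu_0e^{-\alpha\te}$ of Reynolds \cite{Re} and Nahme \cite{Nah}, which is standard in the study of viscous heating in lubrication, polymer processing and geophysics;
\item[-] the \emph{power law} $\mu(\te)=\mu_0\te^{-\beta}$, with $\beta>0$.
\end{itemize}
In both cases $\inf\mu=0$. The right-hand side of \eqref{heat} is only known to be integrable, so no upper bound on $\te$ is available to keep the flow away from the degeneracy.

\subsection{Mathematical difficulties and related literature}

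Global weak solutions of \eqref{mom}--\eqref{heat} were obtained by Lions \cite{Li} for constant viscosity. Temperature-dependent coefficients were treated by Feireisl and M\'alek \cite{FM} and by Bul\'{\i}\v{c}ek, Feireisl and M\'alek \cite{BFM}; see \cite{BU,ABK} for non-Newtonian extensions. These works assume that the viscous stress is coercive uniformly in the temperature. Yu and Zuo \cite{YZ} allow the viscosity to vanish at \emph{zero} temperature.

Decay at \emph{high} temperature has long been studied for one-dimensional shear flows, where there is no convective term, see e.g.\ \cite{DH}. The closest multidimensional work we know of is by Feireisl, Novotn\'y and Sun \cite{FNS}. It concerns compressible liquids with $\mu(\te)\sim(1+\te)^{-\beta}$, under growth assumptions on the other constitutive functions. To our knowledge, large-data existence for the exponential law has remained open even in the plane.

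There are three obstacles:
\begin{enumerate}
\item[\bf 1)] the energy controls only $\sqrt{\mu(\te)}\,Du$, so $Du$ need not be integrable;
\item[\bf 2)] for the same reason, the Aubin--Lions lemma gives no compactness of the velocity;
\item[\bf 3)] kinetic energy may concentrate in small hot regions, so that even pointwise convergence does not identify the limit of $u\otimes u$.
\end{enumerate}
For slowly decaying power laws one can avoid them by using the bound of $\te$ in $L^r(\Omega\times(0,T))$, $r<(d+2)/d$, from \cite{BG}. H\"older's inequality then bounds $Du$ in some $L^q$ with $q>2d/(d+2)$, provided that $\beta<2$ for $d=2$ and $\beta<10/9$ for $d=3$. This argument gives nothing for the exponential law.

For {\bf 1)} and {\bf 2)}, we take the weak limit of the weighted strain rate and identify it where the weight does not degenerate. This is the quasi-stress technique used for complete damage by Mielke, Roub\'{\i}\v{c}ek and Zeman \cite{MRZ} and by Rocca and Rossi \cite{RR}. There the weight converges uniformly, and the identification is made on open sets. Here we only have uniform convergence along almost every line. We therefore work with one-dimensional slices, as in the theory of functions of bounded deformation \cite{ACD,DM}.

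Obstacle {\bf 3)} is the main one. DiPerna and Majda \cite{DPM} discovered that limits of planar Euler flows can solve the equations in spite of concentration, if the concentration set has space-time dimension less than one. Zheng \cite{Zh} reached sets of finite length, and Schochet \cite{Sc} treated vorticity concentrating along a $\frac12$-H\"older curve. We have no such information on the hot spots, whose positions depend on the approximation and whose paths we do not control. Our criterion makes no assumption on the geometry of a limiting set. It counts the scales at which a point is heated.

\subsection{Our results}

Theorem \ref{th1} gives global weak solutions in the plane for every bounded viscosity that decays at most exponentially. Its proof has two halves. Say that the scale $r=2^{-j}$ is \emph{heavy} at $(x,t)$ if the heat produced in $B_r(x)\times(t-r^2,t)$ is at least $\eta r^2$, where $\eta$ is a small threshold.
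\begin{itemize}
\item[-] If a point has few heavy scales, the temperature at distance $r$ from it is at most $C\eta|\log r|+C$ along half of the rays. We deduce an $L^4$-bound for the velocity on the set of such points.
\item[-] If a point has many heavy scales, then typically one of them carries little kinetic energy at the corresponding frequency. A localized virial identity at that scale shows that $u\otimes u$ is nearly isotropic on average, and an isotropic stress is absorbed by the pressure. A martingale argument assembles these local statements.
\end{itemize}
The second half does not use the heat equation, and we state it separately as Theorem \ref{th4}.

Theorem \ref{th2} covers $d=3$ when $\te^2\mu(\te)\to\infty$, hence all power laws with $\beta<2$, and $d=2$ when $\mu$ decays subexponentially. In these cases there is no concentration and the total energy is conserved. Theorem \ref{th3} shows that our solutions agree with a classical solution as long as one exists. We do not settle existence for $d=3$ when $\mu$ decays like $\te^{-2}$ or faster, nor energy equality for the planar exponential law.

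\paragraph{Plan of the paper.} Section \ref{s2} contains the weak formulation and the main statements. Section \ref{s3} introduces the approximation and establishes its estimates and compactness. The concentration-cancellation theorem is proved in Section \ref{s4}, the existence theorems in Section \ref{s5}, and weak-strong uniqueness in Section \ref{s6}. The results are collected in this table.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Dimension & Viscosity & Result\\ \hline
$d=2$ & $\mu(\te)\ge\mu_0e^{-\alpha\te}$ & Theorem \ref{th1}: existence\\ \hline
$d=2$ & $\te^{-1}\log\mu(\te)\to0$ & Theorem \ref{th2}: existence, energy equality\\ \hline
$d=3$ & $\te^2\mu(\te)\to\infty$ & Theorem \ref{th2}: existence, energy equality\\ \hline
$d=2,3$ & any rate of decay & Theorem \ref{th3}: weak-strong uniqueness\\ \hline
\end{tabular}
\end{center}

\section{Setup and main results}\label{s2}

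\subsection{Notation and preliminaries}

Let $\Omega$ be a bounded Lipschitz domain, let $T>0$ be arbitrary, and set $Q=\Omega\times(0,T)$. We denote by $\bH$ and $\bV$ the closures in $L^2$ and in $H^1$ of the solenoidal fields of class $C_c^\infty(\Omega)$. Elements of $C^k(\overline Q)$ are restrictions of $C^k$ functions on $\R^{d+1}$. Velocities, strain rates, stresses and sources are extended by zero outside $Q$. We write $(v)_A$ for the mean of $v$ over $A$.

The centered maximal operator in the time variable is denoted by $\M$; recall that $|\{\M F>\Lambda\}|\le C\|F\|_{L^1(\R)}/\Lambda$. The Riesz potential is $I_sv=|\cdot|^{s-d}*v$. We use the Hardy--Littlewood--Sobolev inequality and, for $d=3$, the estimate
\begin{equation}\label{oneil}
\|I_1(ab)\|_{L^2}\le C\|ab\|_{L^{6/5,2}}\le C\|a\|_{L^{3,\infty}}\|b\|_{L^2},
\end{equation}
which follows from O'Neil's convolution and product inequalities in Lorentz spaces \cite{ON}.

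For $d=2$, put $r_j=2^{-j}$, and $C_r(z)=B_r(x)\times(t-r^2,t)$ for $z=(x,t)$. Given $0\le g\in L^1(\R^3)$ and $\eta>0$, we define
\begin{equation}\label{count}
\delta_j(g;z)=\frac1{r_j^2}\iint_{C_{r_j}(z)}g,\qquad
N_\eta(g;z)=\#\{j\ge0:\ \delta_j(g;z)\ge\eta\}.
\end{equation}

\paragraph{A linear heat equation.} Let $k$ be measurable with $0<\underline\kappa\le k\le\overline\kappa$, and let $b\in L^\infty(Q)$ with $b(t)\in\bH$. For bounded $g$ and bounded initial datum, the Neumann problem for
\begin{equation}\label{lin}
w_t+b\cdot\nabla w-\dive(k\nabla w)=g
\end{equation}
has a unique solution in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$. It is bounded, obeys the comparison principle, and satisfies $\frac d{dt}\int_\Omega w=\int_\Omega g$. The next two bounds are known, see \cite{Nas} and \cite{NU,SSSZ}. We recall why they do not depend on $\|b\|_{L^\infty}$.

\begin{lemma}\label{le:lin}
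Let $w\ge0$ solve \eqref{lin}.
\begin{enumerate}
\item[(i)] If $g=0$ in $\Omega\times(s,t)$, then $\|w(t)\|_{L^\infty}\le C(t-s)^{-d/2}\|w(s)\|_{L^1}$, with $C=C(\Omega,T,\underline\kappa)$.
\item[(ii)] If $d=2$ and $g=0$ in $C_r(x,t)\subset Q$, then
\[
\|w(t)\|_{L^\infty(B_{r/2}(x))}\le Cr^{-2}\sup_{s\le t}\|w(s)\|_{L^1(\Omega)},
\]
where $C$ depends only on $\underline\kappa$, $\overline\kappa$ and a bound for $\|b\|_{L^\infty(0,T;L^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The drift disappears from the $L^2$-identity, both for the equation and for its adjoint. Nash's inequality $\|v\|_{L^2}^{2+4/d}\le C\|v\|_{H^1}^2\|v\|_{L^1}^{4/d}$ therefore bounds both evolutions from $L^1$ to $L^2$ by $C(t-s)^{-d/4}$. The claim follows by duality.

(ii) In the plane the norm of $b$ in $L^\infty(L^2)$ is invariant under parabolic scaling, so we may take $r=1$. For $q\ge1$, the function $v=w^q$ is a subsolution. Test with $\zeta^4v$, where $0\le\zeta\le1$ is a cutoff function, and set $W=\zeta^2v$. Since $\|W\|_{L^6}\le C\|\nabla W\|_{L^2}^{2/3}\|W\|_{L^2}^{1/3}$, the drift term satisfies
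\begin{align*}
\Big|\int v^2\zeta^3\,b\cdot\nabla\zeta\Big|
&\le\|\nabla\zeta\|_{L^\infty}\|b\|_{L^2}\|W\|_{L^6}^{3/2}\|v\|_{L^2(\supp\zeta)}^{1/2}\\
&\le C\|\nabla\zeta\|_{L^\infty}\|\nabla W\|_{L^2}\|v\|_{L^2(\supp\zeta)}.
\end{align*}
By Young's inequality we obtain the same Caccioppoli inequality as without drift. Moser's iteration \cite{Mo}, followed by the usual lowering of the exponent, gives $\sup_{C_{1/2}}w\le C\|w\|_{L^1(C_1)}$.
\end{proof}

\subsection{Assumptions and weak formulation}

We fix $\te_*>0$ and assume throughout that
\begin{equation}\label{data}
u_0\in\bH,\qquad \te_0\in L^1(\Omega),\quad \te_0\ge\te_*,\qquad f\in L^2(Q;\R^d).
\end{equation}

\noindent\textbf{Hypothesis (I).} The functions $\mu$ and $\kappa$ are continuous on $[\te_*,\infty)$, with
\[
0<\mu(\te)\le\overline\mu,\qquad 0<\underline\kappa\le\kappa(\te)\le\overline\kappa .
\]

\noindent For existence we add one of the following conditions.

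\smallskip
\noindent\textbf{Hypothesis (II).} $d=2$, and $\mu(\te)\ge\mu_0e^{-\alpha\te}$ for some $\mu_0,\alpha>0$.

\smallskip
\noindent\textbf{Hypothesis (III).} As $\te\to\infty$, either $d=3$ and $\te^2\mu(\te)\to\infty$, or $d=2$ and $\te^{-1}\log\mu(\te)\to0$.

\smallskip
Since $Du$ may fail to be integrable, we define it along lines.

\begin{definition}[Strain rate]\label{def:D}
Let $u\in L^2(Q;\R^d)$. A measurable field $Du:Q\to\R^{d\times d}_{\rm sym}$ is the \emph{strain rate} of $u$ if the following holds for every unit vector $\xi$ and a.a.\ $(y,t)\in\xi^\perp\times(0,T)$. The function $s\mapsto u(y+s\xi,t)\cdot\xi$ belongs to $H^1(\R)$, and its derivative is $Du(y+s\xi,t)\xi\cdot\xi$.
\end{definition}

The strain rate is unique. Whenever it is integrable, it is the distributional symmetric gradient of $u$ in $\R^d$, by Fubini's theorem. Because $u$ is extended by zero, the definition contains the no-slip condition. It also excludes slip surfaces inside the fluid.

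As in \cite{FN}, we replace \eqref{heat} by one-sided versions of \eqref{formal-en} and \eqref{formal-ent}.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(u,\te)$ is a \emph{weak solution} of \eqref{mom}--\eqref{bc} if $u$ has a strain rate,
\begin{gather*}
u\in C^0_{\rm weak}([0,T];\bH),\qquad \sqrt{\mu(\te)}\,Du\in L^2(Q),\\
\te\in L^\infty(0,T;L^1(\Omega)),\qquad\te\ge\te_*,\qquad\log\te\in L^2(0,T;H^1(\Omega)),
\end{gather*}
and the following relations hold.
\begin{enumerate}
\item For all $t\in[0,T]$ and all solenoidal $\phi\in C^1(\overline Q;\R^d)$ vanishing on $\partial\Omega\times[0,T]$,
\begin{equation}\label{wmom}
\int_\Omega\big(u(t)\cdot\phi(t)-u_0\cdot\phi(0)\big)
=\int_0^t\!\!\int_\Omega u\cdot\phi_t+(u\otimes u-\mu(\te)Du):\nabla\phi+f\cdot\phi .
\end{equation}
\item For a.a.\ $t$ and all $0\le\varphi\in C^1(\overline Q)$,
\begin{multline}\label{went}
\int_\Omega\big(\varphi(t)\log\te(t)-\varphi(0)\log\te_0\big)
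\ge\int_0^t\!\!\int_\Omega(\varphi_t+u\cdot\nabla\varphi)\log\te-\kappa(\te)\nabla\log\te\cdot\nabla\varphi\\
+\int_0^t\!\!\int_\Omega\Big(\frac{\mu(\te)}\te|Du|^2+\kappa(\te)|\nabla\log\te|^2\Big)\varphi .
\end{multline}
\item For a.a.\ $t$,
\begin{equation}\label{wen}
\int_\Omega\Big(\frac12|u(t)|^2+\te(t)\Big)\le\int_\Omega\Big(\frac12|u_0|^2+\te_0\Big)+\int_0^t\!\!\int_\Omega f\cdot u .
\end{equation}
\end{enumerate}
\end{definition}

Note that \eqref{wmom} is the usual weak momentum equation. It contains no defect measure, and the test functions need not avoid the hot region. For a smooth weak solution, \eqref{went} gives \eqref{heat} with ``$\ge$'', and then \eqref{wen} forces equality.

\subsection{Global existence and weak-strong uniqueness results}

\begin{theorem}[Global existence for the exponential law, $d=2$]\label{th1}
Assume Hypotheses (I), (II) and \eqref{data}. Then \eqref{mom}--\eqref{bc} has a weak solution.
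\end{theorem}

\begin{theorem}[Global existence with energy equality, $d\in\{2,3\}$]\label{th2}
Assume Hypotheses (I), (III) and \eqref{data}. Then \eqref{mom}--\eqref{bc} has a weak solution for which \eqref{wen} is an equality for a.a.\ $t$.
\end{theorem}

\begin{remark}[The thresholds]
A point source of finite power at the origin produces, nearby, temperatures such as $\te=\te_*+\frac2\alpha\log\frac1{|x|}$ for $d=2$ and $\te=\te_*+\frac1{|x|}$ for $d=3$. For $\mu=e^{-\alpha\te}$ and $\mu=\te^{-2}$ respectively, we get $\mu(\te(x))\le|x|^2$. If $v\in C_c^\infty$ is solenoidal, the fields $\rho^{-d/2}v(x/\rho)$ then have bounded dissipation, while their kinetic energy concentrates as $\rho\downarrow0$. Thus Hypothesis (III) is the natural limit of a compactness argument, and the exponential law lies outside it. We do not claim that actual solutions concentrate.
\end{remark}

\begin{theorem}[Weak-strong uniqueness]\label{th3}
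Assume Hypothesis (I), with $\mu$ and $\kappa$ of class $C^1$. Let $(U,\Theta,P)$ be a classical solution of \eqref{mom}--\eqref{bc} with $U,\Theta\in C^2(\overline Q)$, $P\in C^1(\overline Q)$ and $\Theta\ge\te_*$. Then every weak solution with the same data equals $(U,\Theta)$.
\end{theorem}

\section{Approximation}\label{s3}

In this section Hypothesis (I) and \eqref{data} are in force, and all constants are independent of $n$.

\subsection{Setup of the approximate problem}

We bound the viscosity from below, smooth the transporting velocity, and decouple the equations by a time delay $\tau=T/n$. Since $\bV$ is compactly embedded in $\bH$, there is an orthogonal projection $\Pi_n$ of $\bH$ onto a finite-dimensional space of solenoidal $C_c^\infty$ fields such that
\begin{equation}\label{proj}
\|v-\Pi_nv\|_{L^2}\le n^{-1}\|Dv\|_{L^2}\qquad\text{for all }v\in\bV .
\end{equation}

\begin{problem}\label{pb}
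Set $\tte_n(t)=\te_*$ for $t\le\tau$ and $\tte_n(t)=\te_n(t-\tau)$ for $t>\tau$, and write
\[
\mu_n=\mu(\tte_n)+\tfrac1n,\qquad\kappa_n=\kappa(\tte_n),\qquad b_n=\Pi_nu_n,\qquad\Xi_n=\sqrt{\mu_n}\,Du_n .
\]
Find $u_n\in L^2(0,T;\bV)\cap H^1(0,T;\bV')$ with $u_n(0)=u_0$ and
\begin{equation}\label{amom}
\langle\partial_tu_n,v\rangle+\int_\Omega(\mu_nDu_n-u_n\otimes b_n):\nabla v=\int_\Omega f\cdot v\qquad\text{for all }v\in\bV,
\end{equation}
a function $0\le g_n\in L^\infty(Q)$ with $\|g_n-|\Xi_n|^2\|_{L^1(Q)}\le1/n$, and a solution $\te_n$ of the Neumann problem for
\begin{equation}\label{aheat}
\partial_t\te_n+b_n\cdot\nabla\te_n-\dive(\kappa_n\nabla\te_n)=g_n,\qquad\te_n(0)=\min\{\te_0,\te_*+n\}.
\end{equation}
\end{problem}

We solve Problem \ref{pb} successively on the $n$ intervals of length $\tau$. On each of them $\mu_n$ and $\kappa_n$ are already known. Equation \eqref{amom} is then a regularized Navier--Stokes system with a given uniformly positive viscosity, and the Galerkin method applies as in \cite[Ch.~III]{Te}. Since $\Pi_n$ maps $\bH$ continuously into $L^\infty$, we have $\partial_tu_n\in L^2(\bV')$. Next we take for $g_n$ a truncation of $|\Xi_n|^2$ with $L^1$-error at most $n^{-2}$ on that interval. Finally we solve the linear problem \eqref{aheat}. By comparison, $\te_n\ge\te_*$.

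\subsection{A priori estimates}

\paragraph{First a priori estimate:} \emph{we test \eqref{amom} by $u_n$ and \eqref{aheat} by $1$.} With Gronwall's lemma we obtain
\begin{equation}\label{e1}
\|u_n\|_{L^\infty(0,T;\bH)}+\|\Xi_n\|_{L^2(Q)}+\|g_n\|_{L^1(Q)}+\|\te_n\|_{L^\infty(0,T;L^1)}\le C,
\end{equation}
as well as, for all $t$,
\begin{equation}\label{aen}
\Big|\int_\Omega\Big(\frac12|u_n(t)|^2+\te_n(t)-\frac12|u_0|^2-\te_n(0)\Big)-\int_0^t\!\!\int_\Omega f\cdot u_n\Big|\le\frac1n .
\end{equation}
Moreover $\|b_n(t)\|_{L^2}\le\|u_n(t)\|_{L^2}$. From \eqref{proj} and $\mu_n\ge1/n$ we get
\begin{equation}\label{e1b}
\|u_n-b_n\|_{L^2(Q)}\le Cn^{-1/2}.
\end{equation}

\paragraph{Second a priori estimate:} \emph{we test \eqref{aheat} by $\varphi/\te_n$.} This gives the weak form of
\begin{equation}\label{aent}
(\partial_t+b_n\cdot\nabla)\log\te_n-\dive(\kappa_n\nabla\log\te_n)=\frac{g_n}{\te_n}+\kappa_n|\nabla\log\te_n|^2 .
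\end{equation}
By \eqref{e1}, $\log\te_n$ is bounded in $L^\infty(0,T;L^q(\Omega))$ for every $q<\infty$. Taking $\varphi=1$ bounds the right-hand side of \eqref{aent} in $L^1(Q)$. Hence
\begin{equation}\label{e2}
\|\log\te_n\|_{L^2(0,T;H^1(\Omega))}+\|\partial_t\log\te_n\|_{L^1(0,T;W^{1,4}(\Omega)')}\le C.
\end{equation}

The remaining estimates are made at fixed times. Set $\ell_n=\log\tte_n$ and $\widetilde g_n(x,t)=g_n(x,t-\tau)$. For $\Lambda\ge1$, let $\cT$ be the set of $t\in(\tau+1/\Lambda,T)$ such that
\[
\M\big(\|\widetilde g_n\|_{L^1(\Omega)}\big)(t)+\|\Xi_n(t)\|_{L^2}+\|\nabla\ell_n(t)\|_{L^2}\le\Lambda .
\]
By \eqref{e1}, \eqref{e2} and the maximal inequality,
\begin{equation}\label{bad}
|(0,T)\setminus\cT|\le C/\Lambda+T/n .
\end{equation}
The kinetic and internal energies are bounded uniformly in time, so the remaining times contribute little to their space-time integrals.

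\paragraph{Third a priori estimate:} \emph{the distribution of the temperature.} We claim that, for $t\in\cT$ and $\lambda>0$,
\begin{equation}\label{e3}
|\{x\in\Omega:\tte_n(x,t)>\lambda\}|\le
\begin{cases}C_\Lambda\lambda^{-3}&\text{if }d=3,\\ C_\Lambda e^{-\lambda/C_\Lambda}&\text{if }d=2.\end{cases}
\end{equation}
For $0<s\le1/\Lambda$, write $\tte_n(t)=w_1+w_2$ by linearity, where $w_1$ is generated by the source acting in $(t-\tau-s,t-\tau)$. Then $\|w_1\|_{L^1}\le2\Lambda s$. By Duhamel's formula, Lemma \ref{le:lin}(i) and a dyadic decomposition of the earlier times,
\[
\|w_2\|_{L^\infty}\le C\Lambda^{d/2}+C\Lambda\sum_{i\ge0,\ 2^is\le T}(2^is)^{1-d/2}\le
\begin{cases}C_\Lambda s^{-1/2}&\text{if }d=3,\\ C_\Lambda(1+|\log s|)&\text{if }d=2.\end{cases}
\]
For large $\lambda$, choose $s$ so that the last bound equals $\lambda/2$. Chebyshev's inequality for $w_1$ gives \eqref{e3}. For bounded $\lambda$ the claim is trivial.

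By \eqref{e1}, \eqref{bad} and \eqref{e3}, the sequence $(\te_n)$ is equi-integrable in $Q$.

\paragraph{Fourth a priori estimate for $d=2$:} \emph{local means of the temperature.} Let $\cK\subset Q$ be compact. Choose $j_0\ge1$ with $B_{r_{j_0}}(x)\subset\Omega$ and $t>2r_{j_0}^2$ for all $(x,t)\in\cK$, and let $n$ be so large that $\tau\le r_{j_0}^2$. Then
\begin{equation}\label{e4}
(\tte_n(t))_{B_{r_{j+1}}(x)}\le C_*\Big(4^{j_0}+\sum_{i=j_0}^j\delta_i(\widetilde g_n;z)\Big)
\qquad\text{for }z=(x,t)\in\cK,\ j\ge j_0,
\end{equation}
where $C_*$ does not depend on $\cK$.

To see this, put $C_i=C_{r_i}(x,t-\tau)$ and $\delta_i=\delta_i(\widetilde g_n;z)$. Decompose
\[
\te_n=w^{\rm out}+\sum_{i=j_0}^{j-1}w^i+w^{\rm in}
\]
into nonnegative solutions of \eqref{lin} with coefficients $b_n$ and $\kappa_n$. Here $w^{\rm out}$ carries the initial datum and the source outside $C_{j_0}$, $w^i$ the source in $C_i\setminus C_{i+1}$, and $w^{\rm in}$ the source in $C_j$.

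The function $w^i$ has mass at most $r_i^2\delta_i$ and no source in $C_{i+1}$. By Lemma \ref{le:lin}(ii), $w^i(t-\tau)\le C\delta_i$ on $B_{r_{i+2}}(x)$, which contains $B_{r_{j+1}}(x)$. In the same way $w^{\rm out}(t-\tau)\le C4^{j_0}$ on $B_{r_{j+1}}(x)$. Finally $w^{\rm in}$ has mass at most $r_j^2\delta_j$, so its mean over that ball is at most $C\delta_j$. This proves \eqref{e4}.

\paragraph{Fifth a priori estimate for $d=2$:} \emph{the velocity at points with few heavy scales.}

\begin{lemma}\label{le:L4}
Assume Hypothesis (II). For every $\Lambda\ge1$ there is $\eta>0$ with the following property. For every compact $\cK\subset Q$ and every $K\in\mathbb N$ there is $C$ such that, for all large $n$ and a.a.\ $t\in\cT$,
\[
\int_{\{x\,:\,(x,t)\in\cK,\ N_\eta(\widetilde g_n;x,t)\le K\}}|u_n(x,t)|^4\,dx\le C .
\]
\end{lemma}

\begin{proof}
Fix $t\in\cT$ and $z=(x,t)\in\cK$ with $N_\eta(\widetilde g_n;z)\le K$. We omit $t$ from the notation. All the densities $\delta_i(\widetilde g_n;z)$ are at most $2\Lambda$, and at most $K$ of them reach $\eta$. For $j>j_0$ let $A_j=B_{r_j}(x)\setminus B_{r_{j+1}}(x)$. Jensen's inequality and \eqref{e4} give
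\begin{equation}\label{jensen}
\exp\big((\ell_n)_{A_j}\big)\le(\tte_n)_{A_j}\le2C_*(4^{j_0}+2K\Lambda+\eta j).
\end{equation}
For $\xi\in S^1$ set
\[
o_j(\xi)=\esssup_{r_{j+1}<s<r_j}|\ell_n(x+s\xi)-(\ell_n)_{A_j}| .
\]
By the Sobolev inequality on radial segments and the Poincar\'e inequality on $A_j$,
\[
\int_{S^1}o_j^2\le C\int_{A_j}\big(r_j^{-2}|\ell_n-(\ell_n)_{A_j}|^2+|\nabla\ell_n|^2\big)\le C\int_{A_j}|\nabla\ell_n|^2 .
\]
The annuli are disjoint, so $\int_{S^1}\sum_jo_j^2\le C\Lambda^2$. Hence there are an absolute constant $C_1$ and a set $\Gamma\subset S^1$ of length at least $\pi$ on which $o_j\le C_1\Lambda$ for all $j>j_0$.

Define $\eta$ by
\[
2\alpha C_*e^{C_1\Lambda}\eta=\log2 .
\]
It depends neither on $\cK$ nor on $K$. For $\xi\in\Gamma$ and a.a.\ $s\in(r_{j+1},r_j)$, \eqref{jensen} yields $\alpha\tte_n(x+s\xi)\le C+j\log2$. By Hypothesis (II), $\mu_n(x+s\xi)\ge c\,2^{-j}\ge cs$. Thus
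\begin{equation}\label{ray}
|Du_n(x+s\xi)|\le Cs^{-1/2}|\Xi_n(x+s\xi)|\qquad\text{for }\xi\in\Gamma\text{ and a.a.\ }s<\rho:=r_{j_0+1}.
\end{equation}

Since $u_n\in H_0^1$, for a.a.\ $x$ and a.a.\ $(\xi,s)$ we have
\begin{equation}\label{ftc}
u_n(x)\cdot\xi=u_n(x+s\xi)\cdot\xi-\int_0^sDu_n(x+s'\xi)\xi\cdot\xi\,ds'.
\end{equation}
Take absolute values, integrate over $\xi\in\Gamma$, and average over $s\in(\rho/2,\rho)$. As $\int_\Gamma|e\cdot\xi|\,d\xi\ge c|e|$ for all $e\in\R^2$, \eqref{ray} gives
\[
|u_n(x)|\le C\|u_n\|_{L^2}+C\int\frac{|\Xi_n(y)|}{|x-y|^{3/2}}\,dy\le C+C\,I_{1/2}|\Xi_n|(x).
\]
The operator $I_{1/2}$ maps $L^2(\R^2)$ into $L^4(\R^2)$, and $\|\Xi_n\|_{L^2}\le\Lambda$. The lemma follows.
\end{proof}

\subsection{Compactness}

The next result holds for any rate of decay of $\mu$.

\begin{proposition}\label{pr:comp}
There is a pair $(u,\te)$ with the regularity required in Definition \ref{def:weak}, satisfying \eqref{went} and \eqref{wen}, such that along a subsequence
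\begin{gather*}
u_n\to u\quad\text{in }C^0_{\rm weak}([0,T];\bH)\text{ and a.e.\ in }Q,\qquad\te_n\to\te\quad\text{in }L^1(Q),\\
\mu_nDu_n\rightharpoonup\mu(\te)Du\quad\text{in }L^2(Q).
\end{gather*}
\end{proposition}

\begin{proof}
We extract subsequences without relabeling.

\emph{Step 1: the temperature and the weak limits.} By \eqref{e2} and the Aubin--Lions--Simon theorem \cite{Si}, $\log\te_n$ converges to some $\log\te$ strongly in $L^2(Q)$, weakly in $L^2(0,T;H^1(\Omega))$, and almost everywhere. By continuity of translations, the same holds for $\ell_n$. Equi-integrability gives $\te_n\to\te$ in $L^1(Q)$. Also $\mu_n\to\mu(\te)$ and $\kappa_n\to\kappa(\te)$ boundedly and almost everywhere.

For every solenoidal $v\in C_c^\infty(\Omega)$, \eqref{amom} bounds $\frac d{dt}\int_\Omega u_n\cdot v$ in $L^2(0,T)$. Hence $u_n\to u$ in $C^0_{\rm weak}([0,T];\bH)$. We may also assume $\Xi_n\rightharpoonup\Xi$ in $L^2(Q)$.

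\emph{Step 2: convergence along lines.} Extend $\ell_n$ and $\ell=\log\te$ to $\R^d$ by a linear operator that is bounded on both $L^2$ and $H^1$. Fix a unit vector $\xi$. For $y\in\xi^\perp$ set $\ell_n^*(y,t)=\esssup_s|\ell_n(y+s\xi,t)|$, and define $\ell^*$ likewise. We also regard these as functions of $(x,t)$, constant in the direction $\xi$.

The inequality $\|v\|_{L^\infty(\R)}^2\le\|v\|_{L^2(\R)}\|v'\|_{L^2(\R)}$ shows that $\ell_n^*$ is bounded in $L^2(\xi^\perp\times(0,T))$, uniformly in $\xi$. Applied to $\ell_n-\ell$, it shows that $\ell_n^*\to\ell^*$ in that space. For large $k$, set $c_k=\min_{[\te_*,e^k]}\mu>0$. Then
\begin{equation}\label{cold}
\mu_n\ge c_k\quad\text{a.e.\ in }Q\cap\{\ell_n^*\le k\}.
\end{equation}

\emph{Step 3: strong convergence of $u_n$ in $L^1(Q)$.} For $0<s<1$ we have
\begin{equation}\label{transl}
\int_0^T\!\!\int_{\R^d}|(u_n(x+s\xi,t)-u_n(x,t))\cdot\xi|\,dx\,dt\le C/k+Cs\,c_k^{-1/2}.
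\end{equation}
Indeed, the integrand is supported in a fixed bounded set. The part of this set where $\ell_n^*>k$ has measure at most $C/k^2$, and there we use the $L^2$-bound of $u_n$. On the other lines we use \eqref{ftc}, \eqref{cold} and \eqref{e1}.

With $\hat h=h/|h|$, define
\[
J_\rho v(x)=\frac d{|B_\rho|}\int_{B_\rho}(v(x+h)\cdot\hat h)\,\hat h\,dh .
\]
The mean of $d\,\hat h\otimes\hat h$ over $B_\rho$ is the identity matrix. Therefore \eqref{transl} implies $\sup_n\|J_\rho u_n-u_n\|_{L^1(Q)}\to0$ as $\rho\downarrow0$. For fixed $\rho$, Step 1 gives $J_\rho u_n\to J_\rho u$ pointwise and boundedly. So $(u_n)$ is a Cauchy sequence in $L^1(Q)$, and we may assume that $u_n\to u$ almost everywhere.

\emph{Step 4: identification of the strain rate.} Let $h\in C_c([0,\infty))$. Since $\ell_n^*$ is constant in the direction $\xi$,
\[
\partial_\xi\big(h(\ell_n^*)\,u_n\cdot\xi\big)=h(\ell_n^*)\mu_n^{-1/2}\,\Xi_n\xi\cdot\xi\qquad\text{in }\mathcal D'(\R^d\times(0,T)).
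\]
By \eqref{cold}, the factor $h(\ell_n^*)\mu_n^{-1/2}$ is bounded in $Q$, and it converges in measure. In the limit,
\[
\partial_\xi\big(h(\ell^*)\,u\cdot\xi\big)=h(\ell^*)\mu(\te)^{-1/2}\,\Xi\xi\cdot\xi\in L^2(\R^d\times(0,T)).
\]
Now $\ell^*$ is finite on almost every line, and $h$ and $\xi$ are arbitrary. Thus $u$ has the strain rate $Du=\mu(\te)^{-1/2}\Xi$. Consequently $\mu_nDu_n=\sqrt{\mu_n}\,\Xi_n\rightharpoonup\mu(\te)Du$.

\emph{Step 5: the inequalities.} For a.a.\ $t$ we may assume that $\te_n(t)\to\te(t)$ and $\log\te_n(t)\to\log\te(t)$ in $L^1(\Omega)$. Then \eqref{wen} follows from \eqref{aen} by lower semicontinuity.

In the weak form of \eqref{aent}, the left-hand side converges by Step 1 and \eqref{e1b}. On the right we may replace $g_n$ by $|\Xi_n|^2$, with an error $O(1/n)$. The functions $\te_n^{-1/2}\Xi_n$ and $\sqrt{\kappa_n}\,\nabla\log\te_n$ converge weakly in $L^2(Q)$ to $\te^{-1/2}\Xi$ and $\sqrt{\kappa(\te)}\,\nabla\log\te$. Lower semicontinuity gives \eqref{went}.
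\end{proof}

\section{A concentration-cancellation result}\label{s4}

In this section $d=2$, and the sequences need not come from Problem \ref{pb}. Set
\[
\sigma(u)=u\otimes u-\tfrac12|u|^2\mathbf 1 .
\]
Then $|\sigma(u)|\le|u|^2$, and $u\otimes u:\nabla\phi=\sigma(u):\nabla\phi$ for solenoidal $\phi$.

\begin{theorem}[Concentration-cancellation]\label{th4}
Let $(u_n)$ be bounded in $L^\infty(0,T;L^2(\Omega;\R^2))$, with $u_n\to u$ a.e.\ in $Q$. Suppose that
\begin{equation}\label{ceq}
\iint_Qu_n\cdot\phi_t+(u_n\otimes u_n-S_n-R_n):\nabla\phi=0
\end{equation}
for all solenoidal $\phi\in C_c^\infty(Q;\R^2)$, where $(S_n)$ is bounded in $L^2(Q)$ and $R_n\to0$ in $L^1(Q)$. Let $g_n\ge0$ be bounded in $L^1(\R^3)$. Assume that for every compact $\cK\subset Q$ and every $\eps>0$ there is $\eta>0$ such that
\begin{equation}\label{chyp}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\iint_{\cK\cap\{N_\eta(g_n;\cdot)\le K\}\cap\{|u_n|>\lambda\}}|u_n|^2\le\eps
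\qquad\text{for every }K\in\mathbb N .
\end{equation}
Then $\iint_Q\varphi\,\sigma(u_n)\to\iint_Q\varphi\,\sigma(u)$ for every $\varphi\in C_c(Q)$.
\end{theorem}

The proof covers most of the concentrating energy by disjoint small boxes on which $\sigma(u_n)$ nearly averages to zero. To keep points away from the faces of the boxes we translate the dyadic grid at random, a device from harmonic analysis \cite{NTV}.

\begin{proof}
Fix $\varphi$ with $|\varphi|\le1$, and let $\cK=\supp\varphi$. Fix $\eps\in(0,1)$ and take $\eta$ from \eqref{chyp}. Let $m_n$ be the measure on $\R^3$ with density $|u_n|^2+g_n$. Let $E$ bound both $\|u_n(t)\|_{L^2}^2$ and $m_n(\R^3)$. Choose $\Lambda$ such that, for every $n$,
\begin{equation}\label{g1}
\M\big(\|u_n\|_{L^2}^2+\|g_n\|_{L^1}+\|S_n\|_{L^2}\big)(t)\le\Lambda
\end{equation}
outside a set of times of measure at most $\eps$. We shall choose further constants in the order $\gamma,L,k,\gamma',J,K$, all independent of $n$. Once $\gamma\in(0,1)$ is fixed, for large $n$ we also have
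\begin{equation}\label{g2}
\M\big(\|R_n\|_{L^1}\big)(t)\le\gamma
\end{equation}
outside a set of measure at most $\eps$. We call $t$ \emph{regular} if \eqref{g1} and \eqref{g2} hold.

\smallskip
\emph{Step 1: test functions.} For $L=L(\gamma)$ large enough there is $\chi\in C_c^\infty(B_L)$ with
\[
0\le\chi\le1,\qquad\chi=1\text{ on }B_1,\qquad|y||\nabla\chi(y)|+|y|^2|\nabla^2\chi(y)|\le\gamma .
\]
One may take a fixed cutoff function of $\log|y|/\log L$.

Let $A$ range over an orthonormal basis of the trace-free symmetric $2\times2$ matrices. The field $Ay$ is solenoidal, so $Ay=\nabla^\perp q_A(y)$ for a quadratic form $q_A$. The solenoidal field $\Phi_A=\nabla^\perp(\chi q_A)$ has integral zero and satisfies
\begin{equation}\label{Phi}
|\nabla\Phi_A-\chi A|\le C\gamma,
\end{equation}
with an absolute constant $C$. Define
\[
\beta_j(s)=\max_A\,\sup_{x\in\R^2}\frac1{r_j}\Big|\int u_n(y,s)\cdot\Phi_A\Big(\frac{y-x}{r_j}\Big)dy\Big| .
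\]
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\beta_j(s)^2\le C\sum_A\|\widehat\Phi_A\|_{L^1}\int|\widehat u_n(\omega,s)|^2|\widehat\Phi_A(r_j\omega)|\,d\omega .
\]
Since $\widehat\Phi_A$ is a Schwartz function vanishing at the origin, $\sum_j|\widehat\Phi_A(r_j\omega)|$ is bounded in $\omega$. Thus $\sum_j\beta_j(s)^2\le C_\gamma E$. If $\overline\beta_j(t)$ denotes the mean of $\beta_j$ over $(t-2r_j^2,t+2r_j^2)$, it follows that
\begin{equation}\label{LP}
\sum_{j\ge0}\int_\R\overline\beta_j(t)^2\,dt\le C_\gamma ET .
\end{equation}

\emph{Step 2: a virial estimate.} Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$, $\zeta=1$ on $[-1,1]$ and $|\zeta'|\le2$. For $z=(x,t)\in\cK$, $j\ge J$ and $r=r_j$, set
\[
w_{z,j}(y,s)=\chi\Big(\frac{y-x}r\Big)\zeta\Big(\frac{s-t}{r^2}\Big),\qquad
\phi(y,s)=r\,\Phi_A\Big(\frac{y-x}r\Big)\zeta\Big(\frac{s-t}{r^2}\Big).
\]
We require $J$ to be so large that these functions are supported in $Q$ and that $Lr_J\Lambda\le\gamma$. Let $t$ be regular, and insert $\phi$ in \eqref{ceq}.
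\begin{itemize}
\item[-] The term with $\phi_t$ is at most $Cr^2\overline\beta_j(t)$.
\item[-] By \eqref{Phi}, the convective term differs from $\iint w_{z,j}\,\sigma(u_n):A$ by at most $C\gamma Er^2$.
\item[-] By the Cauchy--Schwarz inequality on $B_{Lr}(x)$ and \eqref{g1}, the term with $S_n$ is at most $CLr\Lambda r^2\le C\gamma r^2$.
\item[-] By \eqref{g2}, the term with $R_n$ is at most $C\gamma r^2$.
\end{itemize}
Hence there is $C_0$, depending only on $E$, such that
\begin{equation}\label{virial}
\overline\beta_j(t)\le\gamma\quad\Longrightarrow\quad\Big|\iint w_{z,j}\,\sigma(u_n)\Big|\le C_0\gamma r_j^2 .
\end{equation}
We fix $\gamma$ with $C_0\gamma\le\eps\eta/3$. This determines $L$.

\smallskip
\emph{Step 3: from weighted means to dyadic boxes.} Choose an integer $k\ge1$, and then $\gamma'>0$, such that
\begin{equation}\label{kchoice}
48\cdot2^{-k}\Lambda\le\frac{\eps\eta}3,\qquad4L2^{-k}+4^{1-k}\le\eps,\qquad2\cdot4^k\Lambda\gamma'\le\frac{\eps\eta}3 .
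\end{equation}
We require $J\ge k$. For $a\in[0,1)^3$ and $i\ge0$, let $\mathcal P_i$ be the partition of $\R^2\times\R$ into half-open boxes of size $r_i\times r_i\times r_i^2$ that has $a$ as a vertex. These partitions are nested.

Let $v=\sigma(u_n)/(|u_n|^2+g_n)$, so that $|v|\le1$ $m_n$-almost everywhere. Let $v_i$ be its conditional expectation with respect to $\mathcal P_i$ and $m_n$. That is,
\[
v_i=\frac1{m_n(P)}\iint_P\sigma(u_n)\qquad\text{on }P\in\mathcal P_i,
\]
with the convention $0/0=0$. By orthogonality of martingale differences,
\begin{equation}\label{mart}
\sum_{j\ge k}\int|v_{j+k}-v_{j-k}|^2\,dm_n\le2kE .
\end{equation}

For $z=(x,t)$ and $j\ge J$, let $P$ be the box of $\mathcal P_{j-k}$ containing $z$. Consider the conditions
\begin{enumerate}
\item[(a)] $\overline\beta_j(t)\le\gamma$;
\item[(b)] $\supp w_{z,j}\subset P$;
\item[(c)] $\int_P|v_{j+k}-v_{j-k}|\,dm_n\le\gamma'm_n(P)$.
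\end{enumerate}
We claim that if $z\in\cK$, $t$ is regular, $\delta_j(g_n;z)\ge\eta$, and (a)--(c) hold, then
\begin{equation}\label{goodbox}
\Big|\iint_P\sigma(u_n)\Big|\le\eps\,m_n(P),\qquad m_n(P)\ge\eta r_j^2 .
\end{equation}

Write $w=w_{z,j}$ and $r=r_j$. Since $w=1$ on $C_r(z)$, condition (b) gives $m_n(P)\ge\int w\,dm_n\ge\eta r^2$. By (b) again,
\[
v_{j-k}(z)\int w\,dm_n=\iint w\,\sigma(u_n)-\int w(v-v_{j+k})\,dm_n-\int w(v_{j+k}-v_{j-k})\,dm_n .
\]
The first term on the right is bounded by \eqref{virial}.

For the second term, $v-v_{j+k}$ has zero $m_n$-integral on each box of $\mathcal P_{j+k}$, and the oscillation of $w$ on such a box is at most $4\cdot2^{-k}$. The boxes meeting $\supp w$ lie in the slab $|s-t|\le3r^2$, whose mass is at most $6\Lambda r^2$ by \eqref{g1}. So this term is at most $48\cdot2^{-k}\Lambda r^2$.

By (c) and \eqref{g1}, the third term is at most $\gamma'm_n(P)\le2\cdot4^k\Lambda\gamma'r^2$. By \eqref{kchoice}, the three bounds add up to at most $\eps\eta r^2$. Therefore $|v_{j-k}(z)|\le\eps$, which proves \eqref{goodbox}.

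\smallskip
\emph{Step 4: the cancellation set.} Let $G_n$ be the union, over $j\ge J$, of all boxes $P\in\mathcal P_{j-k}$ satisfying \eqref{goodbox}. The maximal such boxes form a partition of $G_n$. Each of them satisfies
\[
|P|=16^kr_j^4\le16^kr_J^2\,m_n(P)/\eta,
\]
so $|G_n|\le16^kr_J^2E/\eta$. We now fix $J$ so large that, besides the earlier requirements, two more hold. First, $\iint_G|u|^2\le\eps$ whenever $|G|\le16^kr_J^2E/\eta$. Second, $\varphi$ oscillates by at most $\eps$ on every box of size $r_{J-k}\times r_{J-k}\times r_{J-k}^2$. Summing over the maximal boxes, we obtain for every $a$
\begin{equation}\label{onG}
\Big|\iint_{G_n}\varphi\,\sigma(u_n)\Big|\le2\eps E,\qquad\iint_{G_n}|\sigma(u)|\le\eps .
\end{equation}

\emph{Step 5: points with many heavy scales.} Let $Y_n$ be the set of $z=(x,t)\in\cK$ such that $t$ is regular and $N_\eta(g_n;z)>J+K$. For $z\in Y_n$, let $\mathcal J(z)$ consist of the $K$ smallest indices $j\ge J$ with $\delta_j(g_n;z)\ge\eta$. Neither $Y_n$ nor $\mathcal J(z)$ depends on $a$.

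Suppose that $a$ is uniformly distributed in $[0,1)^3$. Then a fixed point $z$ is uniformly distributed in its box of $\mathcal P_{j-k}$. So (b) fails with probability at most $4L2^{-k}+4^{1-k}\le\eps$. By Fubini's theorem we can choose $a=a_n$ such that
\[
\iint_{Y_n}\#\{j\in\mathcal J(z):\text{(b) fails}\}\,|u_n(z)|^2\,dz\le K\eps ET .
\]
By Chebyshev's inequality and \eqref{LP},
\[
\sum_{j\ge J}\iint_{\{\text{(a) fails for }j\}}|u_n|^2\le E\sum_{j\ge J}|\{\overline\beta_j>\gamma\}|\le\gamma^{-2}C_\gamma E^2T .
\]
If (c) fails on $P$, the Cauchy--Schwarz inequality gives $m_n(P)\le\gamma'^{-2}\int_P|v_{j+k}-v_{j-k}|^2\,dm_n$. Thus, by \eqref{mart},
\[
\sum_{j\ge J}\iint_{\{\text{(c) fails for }j\}}|u_n|^2\le2k\gamma'^{-2}E .
\]
If $z\in Y_n\setminus G_n$, Step 3 shows that each of the $K$ indices in $\mathcal J(z)$ violates one of (a)--(c). Adding the last three estimates, we get
\[
K\iint_{Y_n\setminus G_n}|u_n|^2\le K\eps ET+\gamma^{-2}C_\gamma E^2T+2k\gamma'^{-2}E .
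\]
We fix $K$ so large that the last two terms add up to at most $K\eps$. The irregular times carry kinetic energy at most $2\eps E$. Hence, for large $n$,
\begin{equation}\label{offG}
\iint_{(\cK\setminus G_n)\cap\{N_\eta(g_n;\cdot)>J+K\}}|u_n|^2\le(ET+2E+1)\eps .
\end{equation}

\emph{Step 6: conclusion.} For fixed $\lambda$, dominated convergence gives
\[
\iint_{\{|u_n|\le\lambda\}}|\sigma(u_n)-\sigma(u)|\to0 .
\]
Since $|\{|u_n|>\lambda\}|\le ET/\lambda^2$, the integral of $|\sigma(u)|$ over $\{|u_n|>\lambda\}$ tends to zero as $\lambda\to\infty$, uniformly in $n$. Combine these facts with \eqref{offG} and with \eqref{chyp}, applied with $J+K$ in place of $K$. We obtain
\[
\limsup_{n\to\infty}\iint_{\cK\setminus G_n}|\sigma(u_n)-\sigma(u)|\le(ET+2E+2)\eps .
\]
Together with \eqref{onG}, this gives
\[
\limsup_{n\to\infty}\Big|\iint_Q\varphi\,(\sigma(u_n)-\sigma(u))\Big|\le(ET+4E+3)\eps .
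\]
Since $\eps$ is arbitrary, the theorem is proved.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s5}

Let $(u,\te)$ be given by Proposition \ref{pr:comp}. It remains to pass to the limit in the convective term of \eqref{amom} and, for Theorem \ref{th2}, in the kinetic energy.

\subsection{Proof of Theorem \ref{th1}}

\emph{Step 1: test functions with compact support in $\Omega$.} Write $f=\dive F$ with $F\in L^2(Q)$, for instance by integrating in $x_1$. Then \eqref{ceq} holds with
\[
S_n=\mu_nDu_n+F,\qquad R_n=u_n\otimes(u_n-b_n).
\]
By \eqref{e1} and \eqref{e1b}, $S_n$ is bounded in $L^2(Q)$ and $R_n\to0$ in $L^1(Q)$.

We verify \eqref{chyp} for the sequence $\widetilde g_n$. Given $\eps$, use \eqref{bad} to choose $\Lambda$ such that, for large $n$, the times outside $\cT$ contribute at most $\eps$ to $\iint_Q|u_n|^2$. Take $\eta$ from Lemma \ref{le:L4}. By that lemma, the times in $\cT$ contribute at most $C\lambda^{-2}$ to the integral in \eqref{chyp}, where $C$ is independent of $n$ and $\lambda$. So \eqref{chyp} holds and Theorem \ref{th4} applies.

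Let $\phi$ be a test function for \eqref{wmom} that vanishes near $\partial\Omega\times[0,T]$. Since $\sigma(u_n)$ is bounded in $L^\infty(0,T;L^1)$, a cutoff in time shows that
\[
\int_0^t\!\!\int_\Omega u_n\otimes b_n:\nabla\phi=\int_0^t\!\!\int_\Omega(\sigma(u_n)-R_n):\nabla\phi\ \longrightarrow\ \int_0^t\!\!\int_\Omega u\otimes u:\nabla\phi
\]
for every $t\in[0,T]$. The other terms converge by Proposition \ref{pr:comp}. Hence \eqref{wmom} holds for this $\phi$.

\emph{Step 2: general test functions.} Extended by zero, a general test function $\phi$ is Lipschitz and solenoidal in $\R^2$. So $\phi=\nabla^\perp\psi$, where $\psi(\cdot,t)$ has a constant value $c_i(t)$ on each of the finitely many components $\Gamma_i$ of $\partial\Omega$. Within distance $2\rho$ from $\Gamma_i$ we have
\[
|\phi|\le C\rho,\qquad|\psi-c_i|\le C\rho^2,\qquad|\partial_t(\psi-c_i)|\le C\rho .
\]
Let $\chi_i$ be smooth, equal to $1$ within distance $\rho$ from $\Gamma_i$ and to $0$ beyond distance $2\rho$, with $|\nabla^l\chi_i|\le C\rho^{-l}$ for $l\le2$. For small $\rho$, the fields
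\[
\phi^\rho=\phi-\sum_i\nabla^\perp\big(\chi_i(\psi-c_i)\big)
\]
are admissible in Step 1. They are bounded in $C^1(\overline Q)$ and equal $\phi$ outside a boundary layer of width $2\rho$. Dominated convergence as $\rho\downarrow0$ gives \eqref{wmom} for $\phi$. \qed

\subsection{Proof of Theorem \ref{th2}}

We show that $(|u_n|^2)$ is equi-integrable in $Q$. Let $t\in\cT$. Letting $s\to\infty$ in \eqref{ftc} and integrating over all directions, we find
\[
|u_n(t)|\le C\,I_1|Du_n(t)|\le C\,I_1\big(\mu(\tte_n(t))^{-1/2}|\Xi_n(t)|\big).
\]

Suppose that $d=2$. Hypothesis (III) gives $\mu(\te)^{-1/2}\le C_\eps e^{\eps\te}$ for every $\eps>0$. By \eqref{e3}, $\mu(\tte_n(t))^{-1/2}$ is bounded in $L^4(\Omega)$ by a constant depending on $\Lambda$. Hence $Du_n(t)$ is bounded in $L^{4/3}$, and $u_n(t)$ is bounded in $L^4$.

Suppose that $d=3$. Now $\mu(\te)^{-1/2}\le C_\eps+\eps\te$ for every $\eps>0$, so
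\[
|u_n(t)|\le C_\eps I_1|\Xi_n(t)|+C\eps\,I_1\big(\tte_n(t)|\Xi_n(t)|\big).
\]
The first term is bounded in $L^6$. By \eqref{oneil} and \eqref{e3}, the second has $L^2$-norm at most $C_\Lambda\eps$.

In both cases, for fixed $\Lambda$ the functions $|u_n(t)|^2$ with $t\in\cT$ are equi-integrable in $\Omega$. By \eqref{e1} and \eqref{bad}, $(|u_n|^2)$ is equi-integrable in $Q$. Vitali's theorem and \eqref{e1b} show that $u_n$ and $b_n$ converge to $u$ in $L^2(Q)$. We can therefore pass to the limit in \eqref{amom} and obtain \eqref{wmom}. Along a subsequence, $u_n(t)\to u(t)$ in $L^2$ and $\te_n(t)\to\te(t)$ in $L^1$ for a.a.\ $t$. Then \eqref{aen} gives equality in \eqref{wen}. \qed

\section{Proof of Theorem \ref{th3}}\label{s6}

We use the relative entropy method of \cite{FN}; see \cite{GP} for incompressible fluids. The additional point here is an integration by parts, which must avoid the region where $Du$ is not integrable.

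Set $\varrho=\log(\te/\Theta)$, which is bounded from below, and define
\[
e=\tfrac12|u-U|^2+\Theta(\exp\varrho-1-\varrho).
\]
We write $\mu,\kappa$ for $\mu(\te),\kappa(\te)$, and $\widehat\mu,\widehat\kappa$ for $\mu(\Theta),\kappa(\Theta)$. Put $\widehat S=\widehat\mu DU$.

Combine \eqref{wen}, \eqref{wmom} with $\phi=U$, and \eqref{went} with $\varphi=\Theta$. Since $u$ is orthogonal to gradients, we obtain for a.a.\ $t$
\begin{multline*}
\int_\Omega e(t)\le\int_0^t\!\!\int_\Omega(f-U_t)\cdot(u-U)-u\otimes u:\nabla U+\mu Du:DU\\
-\int_0^t\!\!\int_\Omega\Big(\varrho\,(\Theta_t+u\cdot\nabla\Theta)+\kappa\Theta\nabla\log\te\cdot\nabla\varrho+\frac\Theta\te\mu|Du|^2\Big).
\end{multline*}
Using the equations for $U$ and $\Theta$, this becomes $\int_\Omega e(t)\le\int_0^t\int_\Omega(X_1+X_2)$, where
\begin{align*}
X_1&=-(u-U)\otimes(u-U):\nabla U-\varrho\,(u-U)\cdot\nabla\Theta+(\widehat\kappa-\kappa)\nabla\varrho\cdot\nabla\Theta-\kappa\Theta|\nabla\varrho|^2,\\
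X_2&=-u\cdot\dive\widehat S+\mu Du:DU-\frac\Theta\te\mu|Du|^2-(1+\varrho)\widehat\mu|DU|^2 .
\end{align*}
We have $\varrho^2\le Ce$ and $|\widehat\kappa-\kappa|\le C|\varrho|$. Hence $X_1\le Ce-c_0|\nabla\varrho|^2$ for some $c_0>0$.

Let $h=h(\varrho)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $\varrho\le1$ and to $0$ for $\varrho\ge2$. Where $h\ne0$ the temperature is bounded, so $hDu\in L^2(Q)$. By Definition \ref{def:D} and the product rule on lines, the distributional symmetric gradient of $hu$ in $\R^d$ is the integrable function $hDu+(u\otimes\nabla h)_{\rm sym}$. Therefore
\[
-\int_\Omega u\cdot\dive\widehat S=\int_\Omega h\,\widehat S:Du+\widehat S:(u\otimes\nabla h)-(1-h)\,u\cdot\dive\widehat S .
\]
The last two terms vanish outside $\{\varrho\ge1\}$, and on that set $1+|u|^2\le Ce$. So their sum is at most $c_0|\nabla\varrho|^2+Ce$. By Young's inequality, what remains of $X_2$ satisfies
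\[
(\mu+h\widehat\mu)Du:DU-\frac\Theta\te\mu|Du|^2-(1+\varrho)\widehat\mu|DU|^2
\le\Big(\frac\te\Theta\,\frac{(\mu+h\widehat\mu)^2}{4\mu}-(1+\varrho)\widehat\mu\Big)|DU|^2 .
\]
For $\varrho\le1$ the factor in parentheses equals
\[
\frac\te\Theta\,\frac{(\mu-\widehat\mu)^2}{4\mu}+\widehat\mu(\exp\varrho-1-\varrho)\le Ce .
\]
For $\varrho>1$ it is at most $C\exp\varrho\le Ce$, because $\mu$ and $h^2/\mu$ are bounded. Altogether,
\[
\int_\Omega e(t)\le C\int_0^t\!\!\int_\Omega e\qquad\text{for a.a.\ }t\in(0,T).
\]
Gronwall's lemma gives $e=0$, that is, $(u,\te)=(U,\Theta)$. \qed

\end{document}
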